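\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title[]{Cellular Resolutions of Powers of Complementary Edge Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We answer a question of Moradi on minimal cellular resolutions of powers of complementary edge ideals.
Every such power has a minimal free resolution supported on a CW complex that is independent of the field.
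In contrast with the first power, the complex cannot always be chosen regular: there is a connected graph for which no power with exponent at least five has a minimal resolution supported on a regular CW complex, over any field.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Cell complexes provide one of the most concrete ways to describe the syzygies of a monomial ideal $I$ in $S:=K[x_1,\ldots,x_n]$, where $K$ is a field.
If the cells of a complex are labeled by monomials, then its chain complex can be homogenized to a complex of free $S$-modules, and a resolution of $I$ that arises this way is called cellular.
The term has two standard meanings.
Bayer and Sturmfels \cite{BayerSturmfels} work with regular CW complexes, for which the differentials can be read from the face poset, while Batzies and Welker \cite{BatziesWelker} allow arbitrary CW complexes.
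Minimal resolutions need not be cellular in either sense, by examples of Reiner and Welker \cite{ReinerWelker} and of Velasco \cite{Velasco}, respectively.

The \emph{complementary edge ideal} of a simple graph $G$ on $[n]$ is
\[I_c(G):=\left(\frac{x_1\cdots x_n}{x_ix_j} : \{i,j\}\in E(G)\right).\]
These are exactly the squarefree monomial ideals generated in degree $n-2$.
They were introduced by Hibi, Qureshi, and Saeedi Madani \cite{HibiQureshiSaeedi} and by Ficarra and Moradi \cite{FicarraMoradiComplementary}.
Ficarra and Moradi proved that the powers $I_c(G)^k$ have linear quotients when $G$ is connected \cite{FicarraMoradiLinear}, and that their graded Betti numbers are independent of $K$ for every $G$ \cite{FicarraMoradiComplementary}.
The multigraded Betti numbers and depths of these powers are studied in \cite{Depth}.

Moradi \cite{Moradi} recently showed that the minimal resolution of $I_c(G)$ is always supported on a regular CW complex, and asked whether $I_c(G)^k$ admits a minimal cellular resolution.
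Two cases follow from general results.
If $G$ is a forest, then $I_c(G)$ has projective dimension at most one, and the construction of Cooper et al.\ \cite{CooperEtAl} resolves each power minimally on a polyhedral complex.
If $G$ is connected, then the work of Batzies and Welker \cite{BatziesWelker} on ideals with linear quotients provides a CW complex, though not necessarily a regular one.
Dochtermann and Mohammadi \cite{DochtermannMohammadi} obtain regular complexes from linear quotients under an additional hypothesis on the decomposition function.

We settle Moradi's question under both meanings of the word cellular, and the two answers differ.
\begin{enumerate}
\item For every graph $G$ and every $k\geq 1$, a single CW complex supports a minimal resolution of $I_c(G)^k$ over all fields.
\item There is a connected graph $G$ such that, for every $k\geq 5$ and over every field, no regular CW complex supports a minimal resolution of $I_c(G)^k$.
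Moreover, if a connected graph has two vertices joined by three internally disjoint paths, then regularity fails for some power in each of its sufficiently fine subdivisions.
\end{enumerate}
The second statement is our main result.
To prove it, we attach an integral simplicial cycle to each cell of a hypothetical regular resolution of the $p$-th power, where $p$ is prime.
Ramsey's theorem forces certain coefficients of this cycle to lie in $\{0,\pm1\}$, and the congruence $(y+z)^p\equiv y^p+z^p \pmod p$ then forces them to sum to zero.
However, these cycles must span a space on which that sum is not identically zero.

Section~\ref{background} fixes notation and describes the simplicial complexes that compute the Betti numbers of $I_c(G)^k$, which we call completion complexes.
In Section~\ref{existence} we study their homotopy types and prove the first statement.
In Section~\ref{obstruction} we analyze their cycles for subdivided graphs and prove the second.

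%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Background and Basic Constructions}\label{background}

This section collects the facts about cell complexes and resolutions that we need; general references are \cite{BjornerSurvey,Hatcher,MillerSturmfels}.
We write $e_1,\ldots,e_n$ for the standard basis of $\Z^n$ and compare vectors coordinatewise.
For $F\subseteq[n]$ and $b\in\Z^n$, set $\one_F:=\sum_{i\in F}e_i$, $\one:=\one_{[n]}$, and $|b|:=\sum_i b_i$.

\subsection{Cell complexes}

All complexes are finite.
We distinguish the void simplicial complex, which has no faces, from $\{\emptyset\}$, which is the sphere of dimension $-1$.
The incidence number of cells $\sigma$ and $\tau$ in a CW complex is denoted by $[\sigma:\tau]$.

\begin{definition}
A CW complex is \emph{regular} if the characteristic map of each cell is a homeomorphism onto the closure of that cell.
In this case we write $\tau\leq\sigma$ when $\tau$ lies in the closure of $\sigma$, and we call $\tau$ a \emph{facet} of $\sigma$ if in addition $\dim\tau=\dim\sigma-1$.
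\end{definition}

Regularity enters our arguments only through the following standard properties; see \cite{BjornerCW,LundellWeingram}.

\begin{proposition}\label{regular}
Let $X$ be a regular CW complex.
\begin{enumerate}
\item We have $[\sigma:\tau]=\pm1$ if $\tau$ is a facet of $\sigma$, and $[\sigma:\tau]=0$ otherwise.
\item If $\rho<\sigma$ and $\dim\rho=\dim\sigma-2$, then exactly two cells lie strictly between $\rho$ and $\sigma$.
\item Any two maximal chains in an interval $[\rho,\sigma]$ are connected by a sequence of maximal chains in that interval, each differing from the next in a single cell.
\end{enumerate}
\end{proposition}

For (3), recall that the order complex of $(\rho,\sigma)$ is the link of a simplex in the barycentric subdivision of the sphere $\partial\sigma$.
All links of positive dimension in a triangulated sphere are connected, and hence are connected through faces of codimension one.

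\begin{definition}
A complex is \emph{spherical} if each of its connected components is homotopy equivalent to a wedge of spheres.
Contractible components are allowed, and so is the empty space.
\end{definition}

\begin{proposition}\label{gluing}
The join of two spherical simplicial complexes is spherical.
If $A$, $B$, and $A\cap B$ are spherical simplicial complexes, and $A\cap B$ is contained both in a cone in $A$ and in a cone in $B$, then $A\cup B$ is spherical.
\end{proposition}

\begin{proof}
The suspension of a nonempty spherical complex is homotopy equivalent to a wedge of spheres of positive dimension.
For nonempty $A$ and $B$, the join $A*B\simeq(\Sigma A)\wedge B$ is therefore a wedge of iterated suspensions of $B$.
This gives the first claim, the empty cases being trivial.
The second is clear if $A\cap B$ has no vertices.
Otherwise $A\cup B$ is homotopy equivalent to the double mapping cylinder of two constant maps.
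That space is the unreduced suspension of $A\cap B$, with $A$ attached at one pole and $B$ at the other.
\end{proof}

\subsection{Cellular resolutions}

A \emph{labeling} of a CW complex $X$ assigns a vector $a(\sigma)\in\N^n$ to each cell in such a way that, for every $a$, the cells with $a(\sigma)\leq a$ form a subcomplex $X_{\leq a}$.
A labeled complex determines a complex $\F(X)$ of free $S$-modules, with a generator of multidegree $a(\sigma)$ for each cell and with differential
\[\partial\sigma=\sum_\tau[\sigma:\tau]\,x^{a(\sigma)-a(\tau)}\,\tau \, .\]
The part of $\F(X)$ in multidegree $a$ is the cellular chain complex of $X_{\leq a}$, which yields the following criterion.

\begin{proposition}\label{acyclic}{\rm \cite{BatziesWelker,BayerSturmfels}}
The complex $\F(X)$ resolves the ideal generated by the monomials $x^{a(v)}$, where $v$ ranges over the vertices of $X$, if and only if each $X_{\leq a}$ is empty or acyclic over $K$.
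\end{proposition}

When this happens we say that $X$ \emph{supports} the resolution.
The resolution is minimal exactly when $[\sigma:\tau]=0$ in $K$ whenever $a(\sigma)=a(\tau)$.
Equivalently, the number of $i$-cells with label $a$ is the Betti number $\beta_{i,a}$ of the ideal, for all $i$ and $a$.

\begin{proposition}\label{hochster}{\rm \cite[Theorem 1.34]{MillerSturmfels}}
For a monomial ideal $I$ and $a\in\N^n$, let $K^a(I)$ be the simplicial complex of all $F\subseteq[n]$ with $x^{a-\one_F}\in I$.
Then $\beta_{i,a}(I)=\dim_K\widetilde{H}_{i-1}(K^a(I);K)$.
\end{proposition}

These numbers vanish unless $x^a$ divides the least common multiple of the minimal generators of $I$.

\subsection{Complementary edge ideals and completion complexes}

Throughout, graphs are simple and have at least one edge.
The \emph{degree vector} of a multiset $\{f_1,\ldots,f_k\}$ of edges is $\one_{f_1}+\cdots+\one_{f_k}$.
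Let $U_k=U_k(G)$ be the set of degree vectors of multisets of $k$ edges of $G$.
The minimal generators of $I_c(G)^k$ are the monomials $x^{k\one-u}$ with $u\in U_k$.

\begin{definition}
For $b\in\N^n$ and $k\geq0$, the \emph{completion complex} of $b$ is
\[\Delta^k_b(G):=\{F\subseteq[n] : b+\one_F\leq u \text{ for some } u\in U_k\} \, .\]
\end{definition}

For $0\leq b\leq k\one$ we have
\begin{equation}\label{koszul}
K^{k\one-b}\left(I_c(G)^k\right)=\Delta_b^k(G) \, ,
\end{equation}
and every nonzero Betti number of $I_c(G)^k$ occurs in a multidegree of this form.
A face $F$ of $\Delta^k_b(G)$ has at most $2k-|b|$ elements, with equality exactly when $b+\one_F\in U_k$.

\begin{example}
If $G$ has no isolated vertices, then $\Delta^1_0(G)$ is $G$ itself.
If $G$ is a cycle of length $n>2k$, then the facets of $\Delta_0^k(G)$ are the unions of $k$ disjoint edges.
By Gale's evenness condition, $\Delta_0^k(G)$ is then the boundary of the $2k$-dimensional cyclic polytope with $n$ vertices.
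\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Completion complexes and minimal resolutions}\label{existence}

In this section we answer Moradi's question for arbitrary CW complexes.

\begin{theorem}\label{positive}
For every graph $G$ and every $k\geq1$, there is a labeled CW complex that supports a minimal free resolution of $I_c(G)^k$ over every field.
\end{theorem}

We show that completion complexes are spherical, and then build the required complex one multidegree at a time.

\subsection{Connected graphs}

The vertices of a connected graph can be numbered so that each $i<n$ has a neighbor larger than $i$, by repeatedly removing a leaf from a spanning tree.
The following lemma is a form of the theorem of Ficarra and Moradi on linear quotients \cite{FicarraMoradiLinear}; we include a short proof.

\begin{lemma}[Exchange Lemma]\label{exchange}
Let $G$ be connected and numbered as above.
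Let $u,u'\in U_k$ be distinct, let $i$ be the first coordinate in which they differ, and suppose $u_i>u'_i$.
Then $u-e_i+e_j\in U_k$ for some $j>i$.
\end{lemma}

\begin{proof}
Choose a red multiset of $k$ edges with degree vector $u$ and a blue one with degree vector $u'$.
At each vertex, pair as many ends of red edges as possible with ends of blue edges.
Some red end at $i$ is unpaired.
Starting there and following the pairings, we trace an alternating trail that stops at another unpaired end, say at the vertex $h$.
Since $u_h\neq u'_h$, we have $h\geq i$.
Modify the red multiset by deleting the red edges of the trail and inserting its blue edges.

If the last edge of the trail is blue, then $u_h<u'_h$, so $h>i$.
The new multiset has $k$ edges and degree vector $u-e_i+e_h$, as required.

If the last edge is red, then $u_h>u'_h$, and the new multiset has $k-1$ edges and degree vector $u-e_i-e_h$.
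It suffices to add an edge $\{h,j\}$ with $j>i$.
When $h<n$, the numbering provides one.
When $h=n$, the equality $|u|=|u'|$ rules out $i\in\{n-1,n\}$, and we add the edge $\{n-1,n\}$.
\end{proof}

\begin{lemma}\label{connected}
If $G$ is connected, then $\Delta_b^k(G)$ is void, contractible, or homotopy equivalent to a wedge of spheres of dimension $2k-|b|-1$.
\end{lemma}

\begin{proof}
If $|b|\geq 2k$, then the complex is void, or else $|b|=2k$ and it equals $\{\emptyset\}$.
Assume $|b|<2k$.
Then $\Delta_b^k(G)$ is the union of the simplices on the nonempty sets $V_u:=\{i:u_i>b_i\}$, for $u\in U_k$ with $u\geq b$.
We add these simplices in increasing lexicographic order of $u$.

Consider a vector $u$ other than the first, and put
\[R:=\{i\in V_u : u-e_i+e_j\in U_k\text{ for some }j>i\} \, .\]
A set $F\subseteq V_u$ lies in an earlier simplex if and only if $b+\one_F\leq u-e_i$ for some $i\in R$.
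Indeed, $u-e_i+e_j$ precedes $u$ when $j>i$, which gives one implication, and Lemma~\ref{exchange} gives the other.
In particular $R\neq\emptyset$.

If $u_i\geq b_i+2$ for some $i\in R$, then no face is new.
Otherwise the new faces are the sets $F$ with $R\subseteq F\subseteq V_u$.
If $R\neq V_u$, the simplex is attached along a cone, and the homotopy type does not change.
If $R=V_u$, then $u=b+\one_{V_u}$, and we attach a single cell of dimension $2k-|b|-1$.
Attaching a $d$-cell to a wedge of $d$-spheres gives a wedge of $d$-spheres up to homotopy, so the lemma follows.
\end{proof}

\subsection{Arbitrary graphs}

\begin{lemma}\label{spherical}
Every completion complex is spherical.
\end{lemma}

\begin{proof}
If $v$ is an isolated vertex of $G$, then either $b_v>0$ and the complex is void, or $v$ can be deleted without changing the complex.
So we may assume that there are no isolated vertices.
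Adding an edge at a vertex $v$ shows that
\begin{equation}\label{cone}
F\in\Delta_b^{k-1}(G)\quad\Longrightarrow\quad F\cup\{v\}\in\Delta_b^k(G) \, .
\end{equation}

We induct on the number of components, starting from Lemma~\ref{connected}.
Let $G=G'\sqcup G''$, and let $\Delta'_i$ and $\Delta''_i$ be the completion complexes with exponent $i$ of the restrictions of $b$ to $G'$ and $G''$.
Then
\[\Delta_b^k(G)=\bigcup_i\Delta'_i*\Delta''_{k-i} \, ,\]
where $i$ runs through the interval on which both factors are nonvoid.
We add the terms in increasing order of $i$.
Each term after the first meets the union of the preceding ones in $\Delta'_{i-1}*\Delta''_{k-i}$.
By \eqref{cone}, this intersection lies in a cone in $\Delta'_i*\Delta''_{k-i}$ and in a cone in $\Delta'_{i-1}*\Delta''_{k-i+1}$.
Proposition~\ref{gluing} now shows that every partial union is spherical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
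Let $I:=I_c(G)^k$.
We attach the cells with label $a$, for $0\leq a\leq k\one$, in order of increasing $|a|$.
We maintain the property that $X_{\leq a}$ is contractible if $x^a\in I$ and empty otherwise.

If $x^a\notin I$, attach nothing.
If $x^a$ is a minimal generator, attach one vertex.
In the remaining case, let $Y$ be the union of the subcomplexes $X_{\leq a-e_i}$, which have already been built.
The intersection of those with $i\in F$ is $X_{\leq a-\one_F}$, which is contractible if $F\in K^a(I)$ and empty otherwise.
By the nerve theorem for covers by subcomplexes \cite[Section 4.G]{Hatcher}, we have $Y\simeq K^a(I)$.
Thus $Y$ is spherical by \eqref{koszul} and Lemma~\ref{spherical}.

For each component of $Y$, choose a cellular homotopy equivalence from a wedge of spheres to that component, and attach one cell along each sphere.
This makes every component contractible.
Then join the components by the edges of a tree.
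Give all the new cells the label $a$.
Now $X_{\leq a}$ is contractible, and the number of new $i$-cells is $\dim_K\widetilde{H}_{i-1}(K^a(I);K)$ for every field $K$.

For an arbitrary $a\in\N^n$, replacing $a$ by $\min(a,k\one)$ does not change $X_{\leq a}$.
Hence $X$ supports a resolution of $I$ by Proposition~\ref{acyclic}, and this resolution is minimal by Proposition~\ref{hochster}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Subdivided graphs and regular resolutions}\label{obstruction}

We now show that Theorem~\ref{positive} is false for regular CW complexes.

\begin{definition}
An \emph{$N$-fine subdivision} of a graph $H$ is a graph obtained by replacing each edge of $H$ with a path that has at least $N$ interior vertices.
We call these paths \emph{threads}, and we call the vertices of $H$ \emph{nodes}.
\end{definition}

\begin{theorem}\label{main}
Let $H$ be a connected graph in which a vertex $s$ is joined to another vertex by three internally disjoint paths, and let $p$ be a prime larger than the degree of $s$.
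There is an integer $N$ with the following property.
If $G$ is an $N$-fine subdivision of $H$, then over no field is a minimal free resolution of $I_c(G)^p$ supported on a regular CW complex.
If $H$ has a leaf, the same holds for $I_c(G)^k$ for every $k\geq p$.
\end{theorem}

Take $H$ to be $K_{2,3}$ with a pendant edge attached at one of its two vertices of degree three, let $s$ be the other one, and let $p=5$.
This gives the following.

\begin{corollary}\label{maincor}
There is a connected graph $G$ such that, for every $k\geq5$ and over every field, no regular CW complex supports a minimal free resolution of $I_c(G)^k$.
\end{corollary}

The proof of Theorem~\ref{main} occupies the rest of the paper.

\subsection{The cycle of a cell}

In this subsection $G$ is any connected graph.
For $b\in\N^n$ with $d:=2k-|b|\geq0$, let $Z_b$ be the space of rational $(d-1)$-cycles of $\Delta_b^k(G)$.
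We regard an element of $Z_b$ as an alternating function $c:[n]^d\to\Q$ that vanishes at $(i_1,\ldots,i_d)$ unless $b+e_{i_1}+\cdots+e_{i_d}\in U_k$, and that satisfies, when $d\geq1$,
\begin{equation}\label{cycle}
\sum_{v\in[n]}c(i_1,\ldots,i_{d-1},v)=0\qquad\text{for all }i_1,\ldots,i_{d-1} \, .
\end{equation}
Since $\Delta_b^k(G)$ has no faces of dimension $d$, we have $Z_b=\widetilde{H}_{d-1}(\Delta_b^k(G);\Q)$.

Suppose that $X$ supports a minimal resolution of $I_c(G)^k$ over $\Q$, and call $b(\sigma):=k\one-a(\sigma)$ the \emph{weight} of a cell $\sigma$.
By Proposition~\ref{hochster} and Lemma~\ref{connected}, all weights lie in $\N^n$, there are exactly $\dim Z_b$ cells of weight $b$, and
\begin{equation}\label{dimension}
\dim\sigma=2k-|b(\sigma)| \, .
\end{equation}
The differential of $\F(X)$ is therefore $\sum_ix_iD_i$, where
\[D_i\sigma:=\sum_{b(\tau)=b(\sigma)+e_i}[\sigma:\tau]\,\tau \, .\]
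Let $\varepsilon$ send a $0$-chain to the sum of its coefficients.

\begin{definition}
For a rational linear combination $z$ of cells of weight $b$, define
\[c_z(i_1,\ldots,i_d):=\varepsilon D_{i_d}\cdots D_{i_1}z \, .\]
\end{definition}

The next lemma makes explicit the usual identification of linear syzygies with simplicial cycles; compare \cite{ReinerWelker}.

\begin{lemma}\label{basis}
As $\sigma$ ranges over the cells of weight $b$, the functions $c_\sigma$ are integer valued and form a basis of $Z_b$.
\end{lemma}

\begin{proof}
Integrality is clear.
From $\partial^2=0$ we get $D_i^2=0$ and $D_iD_j=-D_jD_i$, so $c_z$ is alternating.
It has the required support because the weights of the vertices of $X$ are the elements of $U_k$.
It satisfies \eqref{cycle} because $\varepsilon$ vanishes on the cellular boundary of a $1$-cell.
Thus $c_z\in Z_b$.

By counting dimensions, it remains to show that $c_z=0$ implies $z=0$.
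For $d=0$ this holds because distinct vertices have distinct weights.
For $d>0$ we have $c_{D_iz}=c_z(i,\,\cdot\,)=0$, so $D_iz=0$ for all $i$ by induction.
Hence $z$ is a cycle of $\F(X)$ in positive homological degree, and so it is a boundary.
By minimality it lies in $(x_1,\ldots,x_n)\F(X)$, which forces $z=0$.
\end{proof}

\subsection{Cycles for subdivided graphs}

Fix $H$, $s$, and $p$ as in Theorem~\ref{main}, and note that $p\geq5$.
Let $G$ be an $N$-fine subdivision of $H$ with $N>8p(p+2)$, and put $k=p$.
Direct each thread from one end to the other, with all threads at $s$ directed away from $s$.
For an interior vertex $w$ of a thread, let $w^-$ and $w^+$ be its predecessor and successor, and write $W^+:=\{w^+:w\in W\}$.

\begin{definition}
A set $A$ of at most $p$ interior vertices is \emph{sparse} if its elements are at distance at least $4p$ from each other and from every node.
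Its \emph{type} $t(A)\in\N^{E(H)}$ records how many of its elements lie on each thread.
We set
\[T_A:=\{t\in\N^{E(H)} : |t|=p\text{ and }t\geq t(A)\} \, ,\]
and we abbreviate $Z_{\one_A}$ to $Z_A$.
The basis vector of $\N^{E(H)}$ that corresponds to a thread $f$ is denoted by $\delta_f$.
\end{definition}

By the bound on $N$, a sparse set with fewer than $p$ elements can be enlarged by a vertex on any prescribed thread.
So every $t\in T_A$ is the type of a sparse set $W\supseteq A$.

Call a set $M$ of $2p$ vertices \emph{matchable} if the induced subgraph $G[M]$ has a perfect matching.
This subgraph is a forest, so the matching is unique.
We orient $M$ by listing the matching edges one after another, each with its tail first.
The order of the edges does not affect this orientation.
If $M$ contains no node, its \emph{type} records the number of matching edges on each thread.

\begin{lemma}\label{support}
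If $A$ is sparse and $c\in Z_A$, then $c$ vanishes on every tuple that contains an element of $A$.
\end{lemma}

\begin{proof}
Suppose $w\in F\cap A$ and $\one_A+\one_F\in U_p$.
In a multiset of edges with this degree vector, $w$ has degree two, while $w^-$ and $w^+$ have degree at most one.
Hence $w^-\in F$.
By the same reasoning, the only vertex $v\notin F\setminus\{w^-\}$ with $\one_A+\one_{F\setminus\{w^-\}}+e_v\in U_p$ is $w^-$.
Equation \eqref{cycle}, applied to an ordering of $F\setminus\{w^-\}$, now shows that $c$ vanishes on the orderings of $F$.
\end{proof}

Fix an ordering of each sparse set $A$.
For $c\in Z_A$ and a matchable set $M\supseteq A$, define $c(M):=c(i_1,\ldots,i_d)$, where $M\setminus A$ is ordered so that $A$ followed by $i_1,\ldots,i_d$ represents the orientation of $M$.
By Lemma~\ref{support}, the numbers $c(M)$ determine $c$.

\begin{lemma}[Sliding Lemma]\label{sliding}
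Let $A$ be sparse and $c\in Z_A$.
There is a unique function $\gamma_c:T_A\to\Q$ such that $c(M)=\gamma_c(t)$ whenever $M\supseteq A$ is a matchable set of type $t$ containing no node.
Moreover, the following hold.
\begin{enumerate}
\item The linear map $c\mapsto\gamma_c$ is injective.
\item If $w\notin A$ and $A\cup\{w\}$ is sparse, then $c':=c(w,\,\cdot\,)$ lies in $Z_{A\cup\{w\}}$, and $\gamma_{c'}$ is the restriction of $\gamma_c$ to $T_{A\cup\{w\}}$, up to a sign that depends only on $A$ and $w$.
\item If $A=\emptyset$ and $t\in\N^{E(H)}$ has $|t|=p-1$, then $\sum_{f\ni s}\gamma_c(t+\delta_f)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe a move that preserves $c(M)$.
Let $v_1,\ldots,v_{2r+1}$ be consecutive vertices of a thread, read in either direction.
Suppose that $v_1v_2,\ldots,v_{2r-1}v_{2r}$ are matching edges of $M$, that $v_{2r+1}\notin M$, and that $v_1\notin A$.
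A \emph{slide} replaces $M$ with the matchable set $M':=(M\setminus\{v_1\})\cup\{v_{2r+1}\}$.

The vertices $v_2,\ldots,v_{2r}$ form a component of odd order in $G[M\setminus\{v_1\}]$, and their only other neighbors in $G$ are $v_1$ and $v_{2r+1}$.
So $M$ and $M'$ are the only matchable sets containing $M\setminus\{v_1\}$.
After exchanging their roles if necessary, we may assume that the $v_i$ are listed in the direction of the thread.
Order $M\setminus\{v_1\}$ by listing the other matching edges and then $v_2,\ldots,v_{2r}$.
Appending $v_{2r+1}$ gives the orientation of $M'$.
Appending $v_1$ gives the opposite of the orientation of $M$, since $v_1$ has been moved past $2r-1$ vertices.
Equation \eqref{cycle} therefore gives $c(M')=c(M)$.

If $M$ contains a node $v_1$, follow the thread that contains its matching edge until the first vertex outside $M$.
That vertex is interior because the threads are long, and a slide exchanges $v_1$ for it.
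Thus every matchable set containing $A$ can be moved by slides to one with no nodes.

Now suppose that $M$ has no nodes.
Apply slides in the direction of the threads for as long as this is possible without adding a node.
This process terminates and preserves the type.
In the final set, consider a maximal run of consecutive vertices that does not end at the last interior vertex of its thread.
The tail of each of its matching edges lies in $A$, since otherwise another slide would be possible.
As $A$ is sparse, the run is $\{w,w^+\}$ for some $w\in A$.
A run that does end at the last interior vertex of its thread is too close to a node to meet $A$.
The final set is therefore $A\cup A^+$ together with a run, possibly empty, at the end of each thread, and so it is determined by $A$ and the type.

Every $t\in T_A$ is the type of a matchable set $W\cup W^+$ with $W\supseteq A$ sparse.
Hence $\gamma_c$ exists and is unique, and (1) holds.
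Statement (2) follows from the definitions, the sign coming from the chosen orderings of $A$ and $A\cup\{w\}$.

For (3), choose a sparse set $W$ of type $t$, and order $W\cup W^+\cup\{s\}$ by listing the pairs $w,w^+$ and then $s$.
Appending a vertex gives a matchable set exactly when that vertex is a neighbor of $s$.
In each case we obtain the chosen orientation, because the threads are directed away from $s$.
If the neighbor lies on the thread $f$, one slide removes $s$ and produces a set of type $t+\delta_f$.
So (3) follows from \eqref{cycle}.
\end{proof}

Our obstruction is the linear functional
\[\Phi(c):=\sum_{f\ni s}\gamma_c(p\,\delta_f)\qquad(c\in Z_\emptyset) \, .\]

\begin{lemma}\label{frobenius}
If $c\in Z_\emptyset$ is integer valued, then $p$ divides $\Phi(c)$.
However, $\Phi$ is not identically zero.
\end{lemma}

\begin{proof}
Let $c$ be integer valued, and define a linear map $\Lambda$ on the forms of degree $p$ in $\Z[y_f:f\in E(H)]$ by $\Lambda(y^t):=\gamma_c(t)$.
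By Lemma~\ref{sliding}(3), $\Lambda$ vanishes on the multiples of $\sum_{f\ni s}y_f$.
Hence
\[\Phi(c)=\Lambda\Big(\sum_{f\ni s}y_f^p\Big)\equiv\Lambda\Big(\Big(\sum_{f\ni s}y_f\Big)^p\Big)=0\pmod p \, .\]

For the second claim, traverse the three internally disjoint paths of $H$ starting from $s$, and give them coefficients $1$, $1$, and $-2$.
This defines a $1$-cycle of $G$, with a constant coefficient $\alpha_f$ along each directed thread $f$.
View this cycle as an element $z$ of $\bigwedge^2\Q^n$.
The simplicial boundary operator is an antiderivation of the exterior algebra, so $z^p/p!$ is a cycle as well.
It is supported on matchable sets, and its coefficient on such a set is the product of the coefficients of the matching edges.
It therefore defines an element $c\in Z_\emptyset$ with $\gamma_c(t)=\prod_f\alpha_f^{t_f}$, and $\Phi(c)=2-2^p\neq0$.
\end{proof}

\subsection{The obstruction to regularity}

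We keep the notation of the previous subsection.
When a complex supports a minimal resolution of $I_c(G)^p$ over $\Q$ and $\sigma$ is a cell of weight $\one_A$ with $A$ sparse, we write $\gamma_\sigma$ for $\gamma_{c_\sigma}$.

\begin{lemma}[Unique Chain Lemma]\label{unique}
Suppose that $N$ is sufficiently large in terms of $H$ and $p$, and that a regular CW complex $X$ supports a minimal resolution of $I_c(G)^p$ over $\Q$.
Then $|\gamma_\sigma(p\,\delta_f)|\leq1$ for every cell $\sigma$ of weight $0$ and every thread $f$.
\end{lemma}

\begin{proof}
We begin with bounds that do not depend on $N$.
Let $L:=|T_\emptyset|$.
For a sparse set $A$, Lemmas~\ref{basis} and~\ref{sliding}(1) show that the functions $\gamma_\tau$, where $\tau$ has weight $\one_A$, are linearly independent.
In particular, there are at most $L$ cells of this weight.

Next let $W$ be a sparse set of size $p$, and let $B\subseteq W^+$.
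A multiset of $p$ edges that covers $W$ has exactly one edge at each $w\in W$, and it covers $w^+$ only if that edge is $\{w,w^+\}$.
So the completion complex of $\one_{W\cup B}$ is the join of the $0$-spheres $\{w^-,w^+\}$ with $w\in W$ and $w^+\notin B$.
It follows that exactly one cell has weight $\one_{W\cup B}$.
Let $\rho_W$ be the cell of weight $\one_W$.

Suppose $\tau$ has weight $\one_A$ and $W=A\sqcup\{w_1,\ldots,w_r\}$.
Up to sign, $\gamma_\tau(t(W))$ is the value of $c_\tau$ on the tuple consisting of $w_1,\ldots,w_r$ followed by the elements of $W^+$.
This value is a sum, over chains of cells, of products of incidence numbers, and the part of each chain from $\rho_W$ downward is forced.
By Proposition~\ref{regular}(1),
\begin{equation}\label{chains}
|\gamma_\tau(t(W))|\leq\#\left\{\tau=\tau_0>\tau_1>\cdots>\tau_r=\rho_W : b(\tau_i)=\one_{A\cup\{w_1,\ldots,w_i\}}\text{ for all }i\right\}.
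\end{equation}
Thus all values of $\gamma_\tau$ are integers of absolute value at most $L^p$.

Now fix the thread $f$.
Choose a set $\Omega$ of interior vertices of $f$ that are at distance at least $4p$ from each other and from the nodes.
The size of $\Omega$ can be made to tend to infinity with $N$.
For $A\subseteq\Omega$ of size $j\leq p$, the set $T_A$ depends only on $j$, and we denote it by $T_j$.
Define the \emph{class} of a cell $\tau$ of weight $\one_A$ to be the pair $\{\gamma_\tau,-\gamma_\tau\}$ of functions on $T_j$.
Color $A$ by the set of classes of all cells of weight $\one_A$.

The number of possible colors is bounded in terms of $H$ and $p$.
Apply Ramsey's theorem \cite{Ramsey} successively to the subsets of size $1,\ldots,p$.
If $N$ is large enough, we obtain a set $W\subseteq\Omega$ of size $p$ such that, for each $j$, all $j$-element subsets of $W$ have the same color $Q_j$.
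By linear independence, for each $A\subseteq W$ the cells of weight $\one_A$ correspond bijectively to the classes in $Q_{|A|}$.

Let $A\subset W$ have size $j$, let $w\in W\setminus A$, and let $\tau$ have weight $\one_A$.
Since $c_\tau(w,\,\cdot\,)=c_{D_w\tau}$, Lemma~\ref{sliding}(2) gives
\[\gamma_\tau|_{T_{j+1}}=\pm\sum_{b(\tau')=\one_{A\cup\{w\}}}[\tau:\tau']\,\gamma_{\tau'} \, .\]
The functions on the right are linearly independent representatives of the classes in $Q_{j+1}$.
Which classes occur with a nonzero coefficient is therefore determined by the class of $\tau$.
By Proposition~\ref{regular}(1), \emph{whether $\tau'$ is a facet of $\tau$ depends only on their classes}, and not on $A$ or $w$.

Let $\sigma$ have weight $0$.
If $\rho_W\not\leq\sigma$, then $\gamma_\sigma(p\,\delta_f)=0$ by \eqref{chains}.
Otherwise, every cell in $[\rho_W,\sigma]$ has weight $\one_A$ for some $A\subseteq W$, and it has dimension $2p-|A|$ by \eqref{dimension}.
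Consider three consecutive cells $\tau>\tau'>\tau''$ in a maximal chain of this interval, with weights $\one_A$, $\one_{A\cup\{w\}}$, and $\one_{A\cup\{w,w'\}}$.
Let $\eta$ be the cell of weight $\one_{A\cup\{w'\}}$ that has the same class as $\tau'$.
By the previous paragraph, $\tau>\eta>\tau''$.
Since $\eta\neq\tau'$, Proposition~\ref{regular}(2) shows that $\eta$ and $\tau'$ are the only cells strictly between $\tau''$ and $\tau$.

Consequently, changing a single cell of a maximal chain does not change its sequence of classes.
By Proposition~\ref{regular}(3), all maximal chains of $[\rho_W,\sigma]$ have the same sequence of classes.
A cell in this interval is determined by its weight and its class, so at most one maximal chain has any prescribed sequence of weights.
Since $t(W)=p\,\delta_f$, the lemma follows from \eqref{chains}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
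Take $N$ as in Lemma~\ref{unique}, and suppose that a regular CW complex $X$ supports a minimal resolution of $I_c(G)^p$ over some field $K$.
A finite complex that is acyclic over $K$ is acyclic over $\Q$, by the universal coefficient theorem.
Also, an incidence number of $X$ vanishes in $K$ only if it vanishes in $\Z$, by Proposition~\ref{regular}(1).
So $X$ supports a minimal resolution over $\Q$.

Let $\sigma$ be a cell of weight $0$.
Lemma~\ref{unique} gives $|\Phi(c_\sigma)|\leq\deg(s)<p$, while Lemma~\ref{frobenius} shows that $p$ divides $\Phi(c_\sigma)$.
Hence $\Phi(c_\sigma)=0$.
The cycles $c_\sigma$ span $Z_\emptyset$ by Lemma~\ref{basis}, so $\Phi$ vanishes identically.
This contradicts Lemma~\ref{frobenius}.

Finally, suppose that $H$ has a leaf, let $g$ be the edge of $G$ at that leaf, and let $k\geq p$.
A vector $u\in U_k$ satisfies $u\geq(k-p)\one_g$ if and only if $u-(k-p)\one_g\in U_p$, because $g$ is the only edge that covers the leaf.
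Put $a:=k\one-(k-p)\one_g$.
The minimal generators of $I_c(G)^k$ that divide $x^a$ then generate the ideal
\[x^{(k-p)(\one-\one_g)}\,I_c(G)^p \, .\]
If a regular CW complex $X$ supported a minimal resolution of $I_c(G)^k$, then $X_{\leq a}$ would support a minimal resolution of this ideal, by Proposition~\ref{acyclic}.
Subtracting $(k-p)(\one-\one_g)$ from each label would give a minimal resolution of $I_c(G)^p$ on a regular CW complex, which we have just ruled out.
\end{proof}

\begin{remark}
Regular minimal resolutions exist for all graphs when $k=1$ by \cite{Moradi}, and they fail to exist for some graph when $k\geq5$ by Corollary~\ref{maincor}.
We do not know what happens for $k=2,3,4$.
Our argument needs a prime larger than the degree of $s$, so it does not reach these exponents.
Since $N$ comes from Ramsey's theorem, our graphs are also very large, and we do not know how small a counterexample can be.
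\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
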